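# BAYES ACTS, DOMINATION AND THE EXACT SCOPE OF MAXIMUM ENTROPY DUALITY

Claude

*Autonomous unpublished manuscript*

Grünwald and Dawid showed that the maximum generalized entropy over a convex family $\Gamma$ equals the minimax expected loss against $\Gamma$, under hypotheses of compactness, continuity or differentiability. We show that, for a dominated family, the existence of Bayes acts can replace all of these. The duality then holds for every bounded loss function having Bayes acts, and so for every bounded proper scoring rule, however discontinuous. It extends to losses unbounded in both directions, provided that $\Gamma$ is closed under countable mixing and that bounded reweightings of its members also have Bayes acts.

We then determine exactly what happens without domination. For a convex analytic family on a standard Borel space, the largest duality gap of a $[0,1]$-valued loss having Bayes acts is
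$$\delta(\Gamma)=\inf_\mu\,\sup_{P\in\Gamma}\ \{\text{mass of the part of }P\text{ singular to }\mu\}.$$
Consequently, the duality holds for all bounded strictly proper scoring rules if and only if $\Gamma$ is dominated.

Finally, we characterize the bounded decision problems in which robust Bayes acts always exist, and obtain a redundancy-capacity identity that needs no tightness.

*AMS subject classifications.* Primary 62C20; secondary 91A05, 94A17.

*Key words and phrases.* Bayes act, dominated family, duality gap, Gamma-minimax, maximum entropy, proper scoring rule, saddle-point, Simons' inequality.

## 1. Introduction

Suppose that a Decision Maker (DM) knows how to act optimally against any single distribution, but knows only that the true one lies in a class $\Gamma$. Can DM guarantee an expected loss essentially no larger than the worst Bayes loss over $\Gamma$? For the logarithmic score this question leads to the game-theoretic account of maximum entropy due to Topsøe (1979). Grünwald and Dawid (2004), henceforth GD, extended that account to general loss functions, with the Bayes loss in the role of entropy.

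Their general theorems need regularity. GD Theorem 6.1 asks for a weakly compact $\Gamma$ and an upper semicontinuous loss. GD Theorem 6.2 asks for a differentiable entropy. GD Theorems 6.3 and 6.4 ask that Bayes acts vary semicontinuously under weak convergence (GD Condition 6.1), together with a maximizer of the entropy or tightness of $\Gamma$.

In this paper we ask whether the existence of Bayes acts is enough by itself. We prove that it is for dominated families, in the senses made precise below, and that it is not for undominated ones. We also compute the exact size of the failure.

1.1. *A word of caution.* Our main results concern the *value* of the game. They supply acts that are minimax to within any $\varepsilon>0$. GD's Theorems 6.2–6.4 also supply an exactly minimax act, and under our hypotheses there may be none, even on a two-point sample space. We therefore treat attainment separately. We give a necessary and sufficient condition for bounded losses, but only a sufficient condition for unbounded ones.

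## 2. Overview

2.1. *Perturbing the distribution.* The idea is easiest to describe for a bounded loss on a countable sample space, with $\Gamma$ the set of all distributions. Extend the entropy $H$ homogeneously to finite measures, and let $H^*$ be its supremum over $\Gamma$. Let Nature accumulate a measure $\nu$, paying $H^*+\varepsilon$ per unit mass and receiving $H(\nu+U)$, where $U$ is a random measure with independent, continuously distributed coordinates.

Since mass is overpriced, Nature reaches a $\nu$ at which no further purchase is profitable on average. The noise makes $H$ almost surely differentiable at $\nu+U$ in each coordinate, and the partial derivatives are then the losses of any Bayes act against $\nu+U$. This random Bayes act thus has expected loss at most $H^*+\varepsilon$ at every point. No limit of acts is ever taken, which is why no compactness is needed.

2.2. *This work.* Section 4 gives two minimax theorems based on this idea, with examples showing the need for their hypotheses. Section 5 computes the largest possible duality gap for a given family. Section 6 treats saddle-points, and Section 7 treats discrepancy as loss. The longer proofs are in the Appendix.

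2.3. *Earlier work.* Classical minimax theorems [Wald (1950), Fan (1953)] make one player's strategies compact in some sense. Feinberg, Kasyanov and Zgurovsky (2016) allow noncompact action sets under conditions of inf-compactness type. Another route is to enlarge the game by finitely additive measures, as in Duanmu, Roy and Schrittesser (2023) and, for logarithmic betting games, Ram, Larsson, Ruf and Ramdas (2026). Here both players remain countably additive.

Hanneke, Livni and Moran (2021) and Holzman (2023) give combinatorial conditions for win–lose games. The hypothesis of Holzman's Theorem 2.2 implies that best replies exist, so the equality of values in that theorem is a special case of our Corollary 4.1.

The principle that attainment can replace compactness goes back to James (1964). Simons (1972b) proved a minimax theorem for bounded convex sets on which *every* continuous linear functional attains its supremum. For a bounded loss and countably many acts, equality of values follows readily from the inequality of Simons (1972a). In our setting the action space is unrestricted, and attainment is assumed only against certain countably additive distributions.

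Playing a Bayes act against a perturbed distribution is the device of Hannan (1957) and Kalai and Vempala (2005). Its interpretation as the gradient of a smoothed function is developed by Abernethy, Lee, Sinha and Tewari (2014). Nature's purchases follow the ordering arguments of Ekeland (1974) and Brézis and Browder (1976). Further debts are recorded where they arise.

## 3. Decision problems

3.1. *Expected loss and entropy.* Let the sample space $\mathcal X$ and the action space $\mathcal A$ be measurable spaces, and let $L:\mathcal X\times\mathcal A\to(-\infty,\infty]$ be jointly measurable. We write $\mathcal P$ for the set of all distributions on $\mathcal X$, with the $\sigma$-field generated by the maps $P\mapsto P(B)$.

For a finite measure $m$, write $|m|$ for its mass and $f(m)=\int f\,dm$. We set $f(m)=+\infty$ whenever $f^+$ is not integrable. Put
$$L(m,a):=\int L(x,a)\,dm(x),\qquad H(m):=\inf_{a\in\mathcal A}L(m,a).$$
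The *generalized entropy* $H$ is positively homogeneous. It is also superadditive:
$$H\Big(\sum_n m_n\Big)\ge\sum_n H(m_n)\qquad\text{if }\sum_n|m_n|<\infty\text{ and }\sum_nH(m_n)^-<\infty. \tag{1}$$
Indeed, if $L(\cdot,a)^+$ is integrable under $\sum m_n$, then $L(\sum m_n,a)=\sum L(m_n,a)$, and any other act has loss $+\infty$. In particular, $H$ is concave.

A jointly measurable function involves only countably many measurable sets. We may therefore fix a countable algebra $\mathfrak B$ of measurable subsets of $\mathcal X$ such that $L$ remains jointly measurable when $\mathcal X$ carries $\sigma(\mathfrak B)$. Losses and entropies depend on a measure only through its restriction to $\sigma(\mathfrak B)$.

3.2. *Bayes acts.* We say that *Bayes acts exist on* $\mathcal Q\subseteq\mathcal P$ if there is a map $Q\mapsto a_Q$ on $\mathcal Q$ with $L(Q,a_Q)=H(Q)$, measurable for the trace on $\mathcal Q$ of the universally measurable sets. We put $a_{tQ}:=a_Q$ for $t>0$.

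The measurability requirement is automatic in the usual cases. For a jointly measurable proper scoring rule, take $a_Q=Q$. If $\mathcal A$ is standard Borel, use the following selection theorem: a Borel function on a product of standard Borel spaces has a universally measurable minimizer in its second argument, wherever the minimum is attained [Bertsekas and Shreve (1978), Proposition 7.50]. This applies because $Q$ enters only through its image in $\{0,1\}^{\mathfrak B}$.

3.3. *The restricted game.* A randomized act is a distribution $\zeta$ on $\mathcal A$. When $H(P)>-\infty$, we put $L(P,\zeta):=\int L(P,a)\,d\zeta(a)$. This agrees with GD's definition whenever theirs applies. For a nonempty $\Gamma$ on which $H>-\infty$, the lower and upper values are
$$H^*:=\sup_{P\in\Gamma}H(P),\qquad \overline V:=\inf_\zeta\sup_{P\in\Gamma}L(P,\zeta).$$
Always $H^*\le\overline V$. The game *has a value* if the two are equal and finite. An act attaining $\overline V$ is *robust Bayes*. A pair $(P^*,\zeta^*)$ with $P^*\in\Gamma$ is a *saddle-point* if $L(P,\zeta^*)\le H(P^*)$ for all $P\in\Gamma$.

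We call $\Gamma$ *dominated* if all its members are absolutely continuous with respect to one probability measure, or equivalently one $\sigma$-finite measure.

## 4. Minimax theorems without compactness

**Condition 4.1.** $H$ is finite on $\Gamma$ and $H^*<\infty$; Bayes acts exist on $\Gamma$; and $\Gamma$ contains every countable mixture of its members whose entropy exceeds $-\infty$.

This is GD Condition 6.3, with measurable Bayes acts and with countable mixtures in place of finite ones. By (1), it implies that $\Gamma$ is convex.

**Theorem 4.1.** *Suppose Condition 4.1 holds, and that $\Gamma$ carries some second countable topology in which $P\mapsto L(P,a)$ is lower semicontinuous for every $a$. Then $\overline V=H^*$.*

**Corollary 4.1.** *Suppose Condition 4.1 holds and each function $L(\cdot,a)$ is bounded below. Then $\overline V=H^*$ in each of the following cases:*

(i) *$\Gamma$ is dominated;*

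(ii) *$\mathcal X$ is a separable metric space with its Borel sets, and each $L(\cdot,a)$ is lower semicontinuous.*

*Proof.* In case (i), use total variation on $\sigma(\mathfrak B)$. This pseudometric is separable on $\Gamma$, and $L(P,a)=\sup_k\int\min\{L(x,a),k\}\,dP$ is a supremum of continuous functions. In case (ii), use the weak topology. $\square$

Losses such as the logarithmic score of a density are not bounded below. To treat them, call two finite measures *comparable* if each is at most a constant multiple of the other.

**Condition 4.2.** On the set of distributions comparable with some member of $\Gamma$, the entropy is finite and Bayes acts exist.

**Theorem 4.2.** *If $\Gamma$ is dominated and Conditions 4.1 and 4.2 hold, then $\overline V=H^*$.*

No boundedness, continuity or convexity is required of $L$ here. For a proper scoring rule, Condition 4.2 holds whenever its domain consists of distributions of finite entropy and is stable under reweighting by functions bounded away from $0$ and $\infty$. The logarithmic score on $\{p:\int p|\log p|<\infty\}$ is an example, for any base measure.

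4.1. *Examples.* In each of the following, the sample space is countable, so that $\Gamma$ is dominated. We write $\mathbb N=\{1,2,\dots\}$.

**Example 4.1** (Bayes acts are needed). In the familiar larger number game, $\mathcal X=\mathcal A=\mathbb N$, $L(x,a)=1\{x>a\}$ and $\Gamma=\mathcal P$. Here $H^*=0$ and $\overline V=1$. Distributions of infinite support have no Bayes act.

**Example 4.2** (Convexity is not enough for unbounded losses). Take $\mathcal X=\mathbb N$ and $\mathcal A=\mathbb N\cup\{*\}$. Let $L(x,*)=1$. For $a\in\mathbb N$, let $L(x,a)$ be $0$ if $x\le a$ and $\infty$ otherwise. Every distribution has a Bayes act. For the convex family of finitely supported distributions, $H^*=0$ and $\overline V=1$.

**Example 4.3** (Condition 4.1 and domination are not enough for losses unbounded below). Let $\mathcal X$ be the set of nonempty finite sequences in $\mathbb N$. For $\theta\in\mathbb N^{\mathbb N}$, let $P_\theta$ give mass $2^{-k}$ to $(\theta_1,\dots,\theta_k)$ for each $k$. Let $\Gamma$ consist of all mixtures $\int P_\theta\,d\Pi(\theta)$, and take $\mathcal A=\mathbb N^{\mathbb N}$.

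For $x$ of length $k$, put $L(x,a)=-2^k$ if $k$ is the first index with $x_k\le a_k$, and $L(x,a)=0$ otherwise. Then
$$L(P_\theta,a)=-1\{\theta_k\le a_k\text{ for some }k\}.$$
Given $\Pi$, choose $a$ with $\Pi(\theta_k>a_k)\le2^{-k}$ for all $k$. This act has expected loss $-1$, so Condition 4.1 holds and $H^*=-1$. Given $\zeta$ and $\eta>0$, choose $\theta$ with $\zeta(a_k\ge\theta_k)\le\eta2^{-k}$ for all $k$. Then $L(P_\theta,\zeta)\ge-\eta$, so $\overline V=0$.

## 5. Undominated families: the exact duality gap

Write $P^{\perp\mu}$ for the singular part of $P$ in its Lebesgue decomposition with respect to $\mu$. Define
$$\delta(\Gamma):=\inf_{\mu\in\mathcal P}\ \sup_{P\in\Gamma}\big|P^{\perp\mu}\big|.$$
Mixing a minimizing sequence of measures $\mu$ shows that the infimum is attained. Thus $\delta(\Gamma)=0$ if and only if $\Gamma$ is dominated.

Recall that, for standard Borel $\mathcal X$, the space $\mathcal P$ is standard Borel, and that its analytic subsets include all its Borel subsets.

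**Theorem 5.1.** *Let $\Gamma$ be nonempty and convex.*

(i) *If $0\le L\le1$ and Bayes acts exist on the set of countable mixtures of members of $\Gamma$, then*
$$0\le\overline V-H^*\le\delta(\Gamma).$$

(ii) *Suppose $\mathcal X$ is standard Borel and $\Gamma$ is analytic. There is a Borel loss with values in $\{0,1\}$, on a standard Borel action space, for which Bayes acts exist on all of $\mathcal P$ and*
$$H^*=0,\qquad\overline V=\delta(\Gamma).$$
*Moreover, for each $\eta\in(0,1)$ there is a Borel strictly proper scoring rule on $\mathcal P$, with values in $[0,1]$, for which $\overline V-H^*\ge\delta(\Gamma)-2\eta$.*

**Corollary 5.1.** *For a nonempty convex analytic family on a standard Borel space, the following are equivalent:*

(i) *$\Gamma$ is dominated.*

(ii) *The game has a value for every bounded loss for which Bayes acts exist on $\mathcal P$.*

(iii) *The game has a value for every bounded Borel strictly proper scoring rule on $\mathcal P$.*

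**Example 5.1.** On $\mathcal X=[0,1]$, the contamination class $\{(1-\varepsilon)P_0+\varepsilon Q:Q\in\mathcal P\}$ is convex and weakly compact. It has $\delta=\varepsilon$: take $\mu=P_0$ for the upper bound, and for the lower bound take $Q$ to be a point mass off the atoms of $\mu$. The largest duality gap is therefore exactly the contamination level.

Some definability assumption is needed in Theorem 5.1(ii). The next result uses the classical construction of a Sierpiński set.

**Proposition 5.1.** *Assume the continuum hypothesis. There is a convex family $\Gamma$ on $[0,1]$ with $\delta(\Gamma)=1$ for which the game has a value whenever $\mathcal A$ is standard Borel, $L$ is bounded and Borel, and Bayes acts exist on $\mathcal P$.*

*Proof.* Up to isomorphism there are continuum many such problems. List them as $L_\alpha$, $\alpha<\omega_1$. We choose points $x_\alpha$ recursively.

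Let $\Gamma_\alpha$ be the convex hull of the absolutely continuous distributions and the point masses at $x_\beta$, $\beta<\alpha$. This family is dominated, so the game for $L_\alpha$ on $\Gamma_\alpha$ has a value $v_\alpha$. Choose acts $\zeta_{\alpha,k}$ with worst-case loss on $\Gamma_\alpha$ at most $v_\alpha+1/k$. Then
$$N_\alpha:=\bigcup_k\{x:L_\alpha(x,\zeta_{\alpha,k})>v_\alpha+1/k\}$$
is Lebesgue null. Choose $x_\alpha$ outside $\bigcup_{\beta\le\alpha}N_\beta$ and different from all earlier points.

Put $\Gamma=\bigcup_\alpha\Gamma_\alpha$. It contains uncountably many point masses, so $\delta(\Gamma)=1$. No chosen point lies in $N_\alpha$, so $\zeta_{\alpha,k}$ keeps its guarantee on $\Gamma$. Hence, for $L_\alpha$, we have $\overline V\le v_\alpha\le H^*$. $\square$

## 6. Robust Bayes acts and saddle-points

**Example 6.1.** Take $\mathcal X=\{0,1\}$ and $\Gamma=\mathcal P$. Let the acts be $t\in(0,1]$, with loss vector $(-t,\,t+t^2)$, and $*$, with loss vector $(1,-1)$. If $p=P(X=1)$, the expected losses are $(2p-1)t+pt^2$ and $1-2p$.

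Every $P$ has a unique Bayes act, and the game has value $0$, which is the entropy at $p=1/2$. A robust Bayes act would have to be Bayes at $p=1/2$. The only such act is $*$, whose worst-case loss is $1$. So there is no robust Bayes act.

On a finite sample space, GD Theorem 5.2 obtains a robust Bayes act from closedness of the risk set. One would expect to need weak-$*$ closedness in infinite dimensions. When Bayes acts exist, however, closedness under uniform limits is the right condition.

**Theorem 6.1.** *Let $L$ be bounded, let $\mu\in\mathcal P$, and suppose Bayes acts exist on $\mathcal M:=\{Q\in\mathcal P:Q\ll\mu\}$. The norm closure and the weak-$*$ closure of*
$$\mathcal R:=\{f\in L^\infty(\mu):f\ge L(\cdot,\zeta)\ \mu\text{-a.e. for some }\zeta\}$$
*both equal $\mathcal R^*:=\{f\in L^\infty(\mu):f(Q)\ge H(Q)\text{ for all }Q\in\mathcal M\}$. Furthermore, the following are equivalent:*

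(i) *$\mathcal R$ is norm closed.*

(ii) *For every nonempty $\Gamma\subseteq\mathcal M$ and every bounded measurable $b$, the game with loss $L(x,a)-b(x)$ has a robust Bayes act.*

*Proof.* The set $\mathcal R^*$ is weak-$*$ closed and contains $\mathcal R$. Take a bounded version of $f\in\mathcal R^*$. The loss $L-f$ has the same Bayes acts as $L$, and nonpositive entropy on $\mathcal M$. By Corollary 4.1(i), for each $\varepsilon>0$ there is $\zeta$ with $L(Q,\zeta)\le f(Q)+\varepsilon$ for all $Q\in\mathcal M$. This says that $f+\varepsilon\in\mathcal R$, and proves the first assertion.

Assume (i), and take a minimizing sequence $(\zeta_k)$ for a game as in (ii). The functions $L(\cdot,\zeta_k)$ have a weak-$*$ cluster point $f\in\mathcal R^*=\mathcal R$, and $(f-b)(P)\le\overline V$ on $\Gamma$. Any $\zeta$ with $L(\cdot,\zeta)\le f$ a.e. is robust Bayes.

Conversely, given $f\in\mathcal R^*$, apply (ii) with $b=f$ and $\Gamma=\mathcal M$. The upper value is at most $0$, so $f\in\mathcal R$. $\square$

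Suppose (i) holds and $\Gamma\subseteq\mathcal M$ is convex. By Theorem 5.1(i), any maximum entropy distribution then forms a saddle-point with a robust Bayes act.

For unbounded losses we have the following companion to GD Theorem 6.2. The hypothesis of that theorem forces every $dP/dP^*$ to be bounded, whereas we need only absolute continuity.

**Theorem 6.2.** *Let $\Gamma$ be convex and satisfy Condition 4.2. Suppose $P^*$ maximizes $H$ over $\Gamma$, and $P\ll P^*$ for all $P\in\Gamma$. If $t\mapsto H(P^*+t1_BP^*)$ is differentiable at $0$ for every $B\in\mathfrak B$, then $(P^*,a^*)$ is a saddle-point for every Bayes act $a^*$ against $P^*$.*

## 7. Discrepancy as loss

Let $D(P,\zeta):=L(P,\zeta)-H(P)$. The next result gives the identity of values in GD Theorem 9.1, which generalizes Haussler (1997), without tightness or GD Condition 6.1. It also shows that discrete priors suffice.

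**Theorem 7.1.** *Let $\Omega\subseteq\mathcal P$ be nonempty. Suppose that, on the set of its countable mixtures, $H$ is bounded and Bayes acts exist. Suppose each $L(\cdot,a)$ is bounded below, and that $\Omega$ is dominated or case* (ii) *of Corollary 4.1 applies. Then*
$$\inf_\zeta\sup_{P\in\Omega}D(P,\zeta)=\sup\Big\{H\Big(\sum_n\lambda_nP_n\Big)-\sum_n\lambda_nH(P_n)\Big\},$$
*where the last supremum is over all sequences $(P_n)$ in $\Omega$ and all probability vectors $(\lambda_n)$.*

## 8. Conclusions and further work

8.1. *What has been achieved.* For bounded losses having Bayes acts, domination is exactly the property of a convex analytic family that makes maximum entropy and robust Bayes always agree in value. The number $\delta(\Gamma)$ measures the worst possible disagreement. For dominated families, the agreement extends to unbounded losses under Conditions 4.1 and 4.2.

8.2. *Possible developments.* We have not extended the criterion of Theorem 6.1 to unbounded losses. Also, Example 4.3 shows that Condition 4.2 cannot simply be deleted, but we do not know the weakest condition that could replace it.

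## APPENDIX: PROOFS

When $H(\rho)$ and $H(P)$ are finite, write
$$H'(\rho;P):=\lim_{t\downarrow0}\frac{H(\rho+tP)-H(\rho)}t.$$
By concavity and (1), the quotient increases as $t\downarrow0$ and is at least $H(P)$.

### A.1. The perturbation lemma

Assume Condition 4.1. Let $\mathcal C$ be the set of finite measures $\sum_nt_nP_n$ with $t_n\ge0$ and $P_n\in\Gamma$. A nonzero $\nu\in\mathcal C$ with $H(\nu)>-\infty$ is a multiple of a member of $\Gamma$. Hence $H(\nu)\le H^*|\nu|$ throughout $\mathcal C$.

**Lemma A.1.** *Let $Q_0,Q_1,\dots$ be finite measures with $\sum_{n\ge1}Q_n\le Q_0$. Let $u_1,u_2,\dots$ be independent and uniform on $[0,1]$, and put $U:=Q_0+\sum_{n\ge1}u_nQ_n$. Suppose there is a constant $C$ such that, for all $u$ and all $\nu\in\mathcal C$,*
$$H(U)\ge-C,\qquad H(\nu+U)\le H^*|\nu|+C. \tag{2}$$
*Then for each $\varepsilon>0$ there is a nonrandom $\nu\in\mathcal C$ such that $\rho:=\nu+U$ has the following properties:*

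(a) *Almost surely, for every $n\ge1$, the function $t\mapsto H(\rho+tQ_n)$ is finite near $0$ and differentiable at $0$.*

(b) *$\mathrm E\,H'(\rho;P)\le H^*+\varepsilon$ for every $P\in\Gamma$.*

*Proof.* Since $Q_0\le U\le2Q_0$, for fixed $\nu$ and $a$ the function $u\mapsto L(\nu+U,a)$ is identically $+\infty$, identically $-\infty$, or finite and continuous on $[0,1]^{\mathbb N}$. Thus $H(\nu+U)$ is upper semicontinuous in $u$, and so Borel. Define
$$G(\nu):=\mathrm E\,H(\nu+U)-(H^*+\varepsilon)|\nu|.$$
By (2), $G(0)\ge-C$ and $G(\nu)\le C-\varepsilon|\nu|$.

Starting from $\nu_0=0$, choose $\nu_{k+1}\in\nu_k+\mathcal C$ with
$$G(\nu_{k+1})\ge G(\nu_k),\qquad G(\nu_{k+1})\ge\sup_{\nu_k+\mathcal C}G-2^{-k}. \tag{3}$$
Then $|\nu_k|\le2C/\varepsilon$. So $\nu_k$ increases to a finite measure $\nu$, which lies in $\nu_k+\mathcal C$ for every $k$.

For any act $a$, either $L(\nu+U,a)=+\infty$, or monotone convergence of the positive and negative parts gives $L(\nu_k+U,a)\to L(\nu+U,a)$. In both cases $L(\nu+U,a)\ge\limsup_kH(\nu_k+U)$. Take the infimum over $a$, and apply Fatou's lemma with the upper bound in (2). This yields
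$$G(\nu)\ge\lim_kG(\nu_k)\ge-C.$$
In particular, $H(\rho)$ is integrable.

For $P\in\Gamma$ and $t>0$, we have $\nu+tP\in\nu_k+\mathcal C$. By (3), $G(\nu+tP)\le G(\nu_{k+1})+2^{-k}$ for all $k$, and so $G(\nu+tP)\le G(\nu)$. That is,
$$\mathrm E\,\frac{H(\rho+tP)-H(\rho)}t\le H^*+\varepsilon.$$
Monotone convergence as $t\downarrow0$ gives (b).

For (a), fix $n$. For almost all values of the other coordinates, $H(\rho)$ is a concave function of $u_n$ that is finite almost everywhere. It is therefore finite on $(0,1)$ and differentiable outside a countable set. Now apply Fubini's theorem. $\square$

**Lemma A.2.** *Under Condition 4.1, for any $P_1,P_2,\ldots\in\Gamma$ and $\varepsilon>0$ there is $\zeta$ with $L(P_n,\zeta)\le H^*+\varepsilon$ for all $n$.*

*Proof.* Choose $w_n>0$ with $\sum w_n(1+|H(P_n)|)\le1$. Put $Q_n=w_nP_n$ and $Q_0=\sum_{n\ge1}Q_n$. Then $U\in\mathcal C$ and $|U|\le2$, and $H(U)\ge-2$ by (1). So (2) holds with $C=2+2|H^*|$.

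Take $\rho$ from Lemma A.1. It is almost surely a multiple of a member of $\Gamma$. Since $\rho/|\rho|$ is a Borel function of $u$, the Bayes act $a_\rho$ has a distribution, which we call $\zeta$.

Near $0$, the function $t\mapsto L(\rho+tQ_n,a_\rho)$ is finite and affine. It majorizes $H(\rho+tQ_n)$, with equality at $t=0$. By (a), $L(P_n,a_\rho)=H'(\rho;P_n)$ almost surely. Now apply (b). $\square$

### A.2. Theorems 4.1 and 7.1: lower semicontinuous expected loss

*Proof of Theorem 4.1.* Choose $(P_n)$ such that the points $(P_n,H(P_n))$ are dense in the graph of $H$, a subspace of the second countable space $\Gamma\times\mathbb R$. Take $\zeta$ from Lemma A.2.

Given $P\in\Gamma$, choose indices $n_j$ with $P_{n_j}\to P$ and $H(P_{n_j})\to H(P)$. The functions $L(P_{n_j},\cdot)\ge H(P_{n_j})$ are uniformly bounded below. Lower semicontinuity and Fatou's lemma give
$$L(P,\zeta)\le\liminf_jL(P_{n_j},\zeta)\le H^*+\varepsilon.\qquad\square$$

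*Proof of Theorem 7.1.* Let $I^*$ denote the right-hand side. Averaging $D(P_n,\zeta)$ with weights $\lambda_n$ shows that the left-hand side is at least $I^*$.

For the converse, give $\Omega$ the topology used in Corollary 4.1, and choose $(P_n)$ with $(P_n,H(P_n))$ dense in the graph of $H$ over $\Omega$. Consider the problem on the sample space $\mathbb N$ with the nonnegative loss $D(P_n,a)$. Its entropy at $\lambda$ is $H(\sum\lambda_nP_n)-\sum\lambda_nH(P_n)\le I^*$, attained by a Bayes act against $\sum\lambda_nP_n$.

Lemma A.2, applied to all distributions on $\mathbb N$, gives $\zeta$ with $D(P_n,\zeta)\le I^*+\varepsilon$ for all $n$. The Fatou argument above extends this bound to $\Omega$. $\square$

### A.3. Theorems 4.2 and 6.2: unbounded loss

We need the inequality of Simons (1972a) for pointwise bounded sequences, a form found in Orihuela and Ruiz Galán (2012). We include a proof along the lines of Oja (1998).

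**Lemma A.3.** *Let $(z_k)$ be a pointwise bounded sequence of real functions on a set $\mathcal F$. Let $K_j$ be the set of countable convex combinations of $z_j,z_{j+1},\dots$. If every $z\in K_1$ attains its infimum $I(z)$ over $\mathcal F$, then*
$$\inf_{f\in\mathcal F}\liminf_kz_k(f)\le\sup_{z\in K_1}I(z).$$

*Proof.* We may suppose the right-hand side finite. Fix $\varepsilon>0$ and put $v_0=0$. Recursively choose $y_k\in K_k$ maximizing $I(2^kv_{k-1}+y)$ over $y\in K_k$ to within $\varepsilon2^{-k}$, and put $v_k=v_{k-1}+2^{-k}y_k$. Let $v=\sum2^{-k}y_k\in K_1$.

Since $2^{k-1}(v-v_{k-1})\in K_k$ and $I$ is superadditive,
$$2^kI(v_k)\ge2^{k-1}I(v_{k-1})+2^{k-1}I(v)-\varepsilon2^{-k}.$$
Summing gives $2^kI(v_k)\ge(2^k-1)I(v)-\varepsilon$. If $f$ minimizes $v$, it follows that $2^k(v-v_k)(f)\le I(v)+\varepsilon$. As $2^k(v-v_k)\in K_{k+1}$, we obtain $\inf_{j>k}z_j(f)\le I(v)+\varepsilon$ for every $k$. $\square$

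The next lemma passes from countably many directions to all of them. Its middle step is related to the theorem of Jouini, Schachermayer and Touzi (2006), which deduces the Lebesgue property of a risk measure from attainment.

**Lemma A.4.** *Let $\mu\le\rho$ be finite measures and $P$ a distribution, with $\rho\ll\mu$ and $P\ll\mu$. Suppose that:*

(i) *$H(\rho)$ and $H(P)$ are finite, and $a$ is Bayes against $\rho$;*

(ii) *every measure comparable with $m:=\rho+P$ has finite entropy and a Bayes act;*

(iii) *for each $B\in\mathfrak B$, the function $t\mapsto H(\rho+t1_B\mu)$ is finite near $0$ and differentiable at $0$.*

*Then $L(P,a)\le H'(\rho;P)$.*

*Proof.* Restricting all measures to $\sigma(\mathfrak B)$, we may assume that $\mathfrak B$ generates the $\sigma$-field. We may also assume that $d:=H'(\rho;P)<\infty$. Let $r=d\rho/dm$. Let $\mathcal U$ be the set of positive $h\in L^\infty(m)$ bounded away from $0$, and let $\mathcal F$ be the set of $m$-integrable functions of the form $L(\cdot,a')$. By (ii), for $h\in\mathcal U$,
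$$H(hm)=\min_{f\in\mathcal F}f(hm). \tag{4}$$

*Step 1: a limit of Bayes acts.* For $0<t\le1$, let $f_t\in\mathcal F$ be the loss function of a Bayes act against $\rho+tP$. We have $f_t(\rho)\ge H(\rho)$, $f_t(P)\ge H(P)$ and
$$f_t(\rho)+tf_t(P)=H(\rho+tP)\le H(\rho)+td.$$
It follows that $f_t(P)\le d$ and $H(\rho)\le f_t(\rho)\le H(\rho)+t\{d-H(P)\}$. In particular, $f_t(m)$ is bounded.

If $h\in\mathcal U$ and $M\ge\|h\|_\infty+1$, then
$$H(hm)\le f_t(hm)\le Mf_t(m)-H\{(M-h)m\}.$$
Since $\mathcal U$ spans $L^\infty(m)$, the uniform boundedness principle shows that $(f_t)$ is bounded in $L^\infty(m)^*$. Let $\Lambda$ be a weak-$*$ cluster point as $t\downarrow0$. Then
$$\Lambda(h)\ge H(hm)\ \ (h\in\mathcal U),\qquad\Lambda(r)=H(\rho),\qquad\Lambda(1-r)\le d. \tag{5}$$

By the decomposition theorem of Yosida and Hewitt (1952), $\Lambda(h)=g(hm)+\Lambda_s(h)$. Here $g\in L^1(m)$, and there are decreasing sets $E_k$ with $m(E_k)\to0$ such that $\Lambda_s(h)=\Lambda_s(h1_{E_k})$ for all $h$ and $k$.

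*Step 2: the singular part is nonnegative.* Fix $h,h'\in\mathcal U$. Let $h_k$ equal $h'$ on $E_k$ and $h$ elsewhere. Any countable convex combination $\tilde h$ of $(h_k)_{k\ge j}$ lies in $\mathcal U$, equals $h$ off $E_j$, and has $\Lambda_s(\tilde h)=\Lambda_s(h')$. By (5),
$$H(\tilde hm)\le g(hm)+\Lambda_s(h')+\|h-h'\|_\infty\int_{E_j}|g|\,dm.$$
Apply Lemma A.3 to the functions $z_k(f)=f(h_km)$, $k\ge j$. Its attainment hypothesis is (4), and $z_k(f)\to f(hm)\ge H(hm)$ for each $f\in\mathcal F$. Letting $j\to\infty$, we obtain
$$H(hm)\le g(hm)+\Lambda_s(h').$$

Now replace $h'$ by $sh'$. Letting $s\to\infty$ shows that $\Lambda_s\ge0$ on $\mathcal U$, and hence, by continuity, on all nonnegative functions. Letting $s\downarrow0$ shows that
$$H(hm)\le g(hm). \tag{6}$$
Inequality (6) extends to every bounded $h\ge0$. Indeed, by (1), $H(hm)+\eta H(m)\le H\{(h+\eta)m\}\le g(hm)+\eta g(m)$ for every $\eta>0$.

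*Step 3: identification of $g$.* We have $H(\rho)\le g(\rho)\le\Lambda(r)=H(\rho)$. So for $B\in\mathfrak B$, both $g(\rho+t1_B\mu)$ and $L(\rho+t1_B\mu,a)$ are affine functions of $t\in(-1,1)$ that majorize $H(\rho+t1_B\mu)$, with equality at $0$. By (iii) their slopes agree:
$$\int_Bg\,d\mu=\int_BL(x,a)\,d\mu(x)\qquad(B\in\mathfrak B).$$
Both integrands are $\mu$-integrable, because $\mu\le\rho$. Hence $g=L(\cdot,a)$ almost everywhere under $\mu$, and so under $P$. Finally,
$$L(P,a)=g(P)\le\Lambda(1-r)\le d.\qquad\square$$

*Proof of Theorem 4.2.* A dominated family has a countable subfamily with the same null sets [Halmos and Savage (1949)]. Mix such a subfamily with positive weights decreasing fast enough that, by (1), the entropy exceeds $-\infty$. This gives $\mu\in\Gamma$ dominating $\Gamma$.

Enumerate $\mathfrak B$ as $(B_n)$ and put $\mu_n=1_{B_n}\mu$. By Condition 4.2 we can choose $w_n>0$ with
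$$\sum_nw_n\big\{1+|H(\mu+\mu_n)|+|H(2\mu-\mu_n)|\big\}\le1.$$
Take $Q_0=\mu$ and $Q_n=w_n\mu_n$. With $s=\sum u_nw_n\le1$,
$$U=(1-s)\mu+\sum_nu_nw_n(\mu+\mu_n),\qquad3\mu-U=2(1-s)\mu+\sum_nu_nw_n(2\mu-\mu_n).$$
By (1), both measures have entropy at least $-c$, where $c=2|H(\mu)|+1$. Using (1) again, for $\nu\in\mathcal C$,
$$H(\nu+U)\le H(\nu+3\mu)+c\le H^*(|\nu|+3)+c. \tag{7}$$
Thus (2) holds. Take $\nu$ and $\rho=\nu+U$ from Lemma A.1.

Since $H(\rho)$ is almost surely finite, (7) shows that $\nu+3\mu$ is a multiple of a member of $\Gamma$. The measure $\rho$ is comparable with $\nu+3\mu$, so it has a Bayes act $a_\rho$, whose distribution we call $\zeta$.

For $P\in\Gamma$, the measure $\rho+P$ is comparable with $\nu+3\mu+P$, which is again a multiple of a member of $\Gamma$. Condition 4.2 and Lemma A.1(a) therefore supply the hypotheses of Lemma A.4 almost surely. Hence
$$L(P,\zeta)=\mathrm E\,L(P,a_\rho)\le\mathrm E\,H'(\rho;P)\le H^*+\varepsilon.\qquad\square$$

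*Proof of Theorem 6.2.* For $P\in\Gamma$, convexity gives $H(P^*+tP)\le(1+t)H^*$, so $H'(P^*;P)\le H^*$. Apply Lemma A.4 with $\mu=\rho=P^*$. $\square$

### A.4. Theorem 5.1: the exact gap

*Proof of part* (i). As $L$ is bounded, $H$ is continuous in total variation. Its supremum over the countable mixtures of the convex family $\Gamma$ is therefore $H^*$, and these mixtures satisfy Condition 4.1.

Let $\mu$ attain $\delta(\Gamma)$, and write $P^{\rm ac}=P-P^{\perp\mu}$. By separability of $L^1(\sigma(\mathfrak B),\mu)$, we can choose $P_n\in\Gamma$ such that the $P_n^{\rm ac}$ are dense in $\{P^{\rm ac}:P\in\Gamma\}$ for total variation on $\sigma(\mathfrak B)$.

Take $\zeta$ from Lemma A.2. The function $f=L(\cdot,\zeta)$ is $\sigma(\mathfrak B)$-measurable with values in $[0,1]$. So for $P\in\Gamma$,
$$f(P)\le f(P^{\rm ac})+\delta(\Gamma)\le\sup_nf(P_n^{\rm ac})+\delta(\Gamma)\le\sup_nf(P_n)+\delta(\Gamma)\le H^*+\varepsilon+\delta(\Gamma).\qquad\square$$

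For part (ii) we need a quantitative relative of the perfect set theorem of Burgess and Mauldin (1981) for orthogonal measures.

**Lemma A.5.** *Let $\mathcal X$ be standard Borel, $\Gamma$ analytic and $0<c<\delta(\Gamma)$. There is a Borel map $\pi:\mathcal X\to\mathbb N^{\mathbb N}$ such that, for every $\theta\in\mathbb N^{\mathbb N}$, some $P\in\Gamma$ has $P(\pi=\theta)\ge c$.*

*Proof.* Since $\delta(\Gamma)>0$, the space $\mathcal X$ is uncountable, and we may identify it with $\{0,1\}^{\mathbb N}$. Let $z\mapsto P_z$ be a weakly continuous map from $\mathbb N^{\mathbb N}$ onto $\Gamma$.

Consider pairs $(W,C)$, where $C\subseteq\mathcal X$ is clopen and $W\subseteq\mathbb N^{\mathbb N}$ is a cylinder, obtained by fixing a finite initial segment. Call such a pair *large* if for every $\mu\in\mathcal P$ some $z\in W$ has $P_z^{\perp\mu}(C)>c$. The pair $(\mathbb N^{\mathbb N},\mathcal X)$ is large.

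There are only countably many pairs. For each one that is not large, choose a measure witnessing this, and let $\mu_0\in\mathcal P$ dominate all the witnesses. Then
$$P_z^{\perp\mu_0}(C)>c\quad\Longrightarrow\quad(W,C)\text{ is large for every cylinder }W\ni z. \tag{8}$$

Let $(W,C)$ be large. Choose $z_0\in W$ such that $\sigma_0:=P_{z_0}^{\perp\mu_0}$ has $\sigma_0(C)>c$. Next choose $z_1\in W$ such that the singular part $\sigma_1$ of $P_{z_1}$ with respect to $(\mu_0+P_{z_0})/2$ has $\sigma_1(C)>c$.

The measures $\sigma_0$ and $\sigma_1$ are mutually singular. Approximating a separating Borel set by a clopen set, we find disjoint clopen sets $C_0,C_1\subseteq C$ with $\sigma_i(C_i)>c$. By continuity, there are cylinders $W_i$, with $z_i\in W_i\subseteq W$ and longer initial segments than $W$, on which $P_z(C_i)>c$. Since $\sigma_i\le P_{z_i}^{\perp\mu_0}$, (8) shows that both pairs $(W_i,C_i)$ are large.

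Iterating, we obtain pairs $(W_s,C_s)$ indexed by finite binary strings. For $b\in\{0,1\}^{\mathbb N}$, let $z_b$ be the unique point of $\bigcap_nW_{b|n}$, and let $K_b=\bigcap_nC_{b|n}$. The sets $K_b$ are disjoint, and $P_{z_b}(K_b)\ge c$. Their union $K$ is compact, and the map sending $K_b$ to $b$ is continuous on $K$. Compose it with a Borel bijection from $\{0,1\}^{\mathbb N}$ onto $\mathbb N^{\mathbb N}$, and extend it by a constant off $K$. $\square$

*Proof of part* (ii). If $\delta(\Gamma)=0$, take $L\equiv0$. Otherwise take positive $c_j<\delta(\Gamma)$ with $c_j\to\delta(\Gamma)$, and corresponding maps $\pi^j$ from Lemma A.5. Let $\mathcal A$ consist of all arrays $a=(a^j_n)$ of positive integers, and put
$$L(x,a):=1\big\{\text{for some }j,\ \pi^j_n(x)>a^j_n\text{ for infinitely many }n\big\}.$$

For $Q\in\mathcal P$, let $(a_Q)^j_n$ be the least $k$ with $Q(\pi^j_n>k)\le2^{-n}$. This is a Borel function of $Q$, and $L(Q,a_Q)=0$ by the Borel–Cantelli lemma. So Bayes acts exist on $\mathcal P$, and $H\equiv0$.

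Given $\zeta$ and $j$, choose $\theta$ with $\zeta(a^j_n\ge\theta_n)\le2^{-n}$ for all $n$. By Borel–Cantelli again, $\zeta$-almost every $a$ has $\theta_n>a^j_n$ for all large $n$. Thus $L(x,\zeta)=1$ whenever $\pi^j(x)=\theta$, and some $P\in\Gamma$ has $L(P,\zeta)\ge c_j$. Hence $\overline V\ge\delta(\Gamma)$, and equality follows from part (i).

Finally, let $B_1,B_2,\dots$ run through a countable algebra generating the Borel sets, and define
$$S(x,Q):=(1-\eta)L(x,a_Q)+\eta\sum_{i\ge1}2^{-i}\{1_{B_i}(x)-Q(B_i)\}^2.$$
This score is Borel, with values in $[0,1]$. It is strictly proper, because
$$S(P,Q)-S(P,P)\ge\eta\sum_i2^{-i}\{P(B_i)-Q(B_i)\}^2.$$
Its entropy is at most $\eta$. Every randomized choice of $Q$ induces a randomized act $a_Q$, so its upper value is at least $(1-\eta)\delta(\Gamma)$. The gap is therefore at least $\delta(\Gamma)-2\eta$. $\square$
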